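\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\La}{{\Lambda}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bff}{{\bf f}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{When the $H$-dibaryon must unbind: Optimal bounds on the effect of split two-baryon thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations with particular potentials show that the splitting of the $\La\La$, $\Xi N$ and
$\Si\Si$ thresholds weakens the binding of the $H$-dibaryon. We determine how much of this effect
is independent of the potential. For SU(3) symmetric interactions of range $R$ with a repulsive
octet and an unbound 27-plet, we obtain in closed form the largest SU(3)-limit binding energy that
guarantees an unbound $H$ at the physical thresholds. It is 14~MeV for $R=1$~fm. Above 70.9~MeV the
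$H$ always survives, and neither limit can be improved. If the SU(3)-limit phase shifts are known,
two $3\times3$ matrix inequalities give the optimal bound over all phase-equivalent interactions.
The continuum lattice value of 4.56~MeV implies an unbound $H$ for every range up to 2.4~fm.
We extend the criterion to compact six-quark levels, physical reduced masses and meson-exchange tails.
\end{abstract}

\maketitle

\section{Introduction and summary}

The $H$-dibaryon, a $uuddss$ state with $I=J=0$, was proposed by Jaffe \cite{Jaffe}. It has not
been observed, and the Nagara event excludes deep binding \cite{Nagara}. Lattice QCD finds it bound
at unphysical quark masses \cite{NPLQCD,HAL}, and two calculations in the SU(3) limit have reached
the continuum \cite{Green,Detmold}. With the three quark masses set to their physical average, the
binding energy is $4.56\pm1.13\pm0.63$~MeV \cite{Green}. Potentials extracted near the physical
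point do not bind the $H$ \cite{Sasaki}.

Haidenbauer and Mei{\ss}ner \cite{HM,HM2} identified the splitting of the two-baryon thresholds as
the dominant effect in passing from the SU(3) limit to the real world. With their leading-order
chiral potential it costs about 60~MeV of binding. They left open how a compact six-quark state
would respond. The problem has since been studied with lattice potentials \cite{Inoue12}, with
pionless theory including a bare $H$ field \cite{YH}, and with covariant chiral forces \cite{LHG}.
Recent coupled-channel analyses use SU(6) constraints \cite{HuGuo} or fits with and without a
six-quark level \cite{Nam}. Direct extrapolations of the mass are given in
Refs.~\cite{Beane11,Shanahan}. Each of these works selects an interaction or a fit form. The shift,
however, depends on the overlap of the wave functions of different flavor multiplets at short
distances, and scattering data in the SU(3) limit do not fix that overlap.

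Here we treat all interactions of a given range at once, local or not. Our tool is the $P$-matrix of
Jaffe and Low \cite{JaffeLow}. Bashinsky and Jaffe \cite{BJ} already matched an approximately flavor
symmetric $P$-matrix to the split thresholds of the $H$. We keep the splitting inside the
interaction region as well, and derive inequalities in the spirit of Wigner's causality bound
\cite{Wigner,HammerLee}. To our knowledge the following results are new. The SU(3)-limit binding
energy is denoted by $B_0$.
\begin{itemize}
\item[(i)] Let the force be SU(3) symmetric with range $R$, repulsive in the octet, and without a
bound state in the 27-plet. The $H$ is unbound at the physical thresholds if $B_0\le B_c(R)$, with
$B_c$ given by Eq.~(\ref{Rc}). It is bound if $B_0\ge70.9$~MeV. For every $B_0$ in between, both
outcomes occur. One has $B_c\simeq47$, $14$ and $9$~MeV for $R\to0$, $R=1$~fm and $R=1.5$~fm.
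\item[(ii)] If the three SU(3)-limit phase shifts are given, two $3\times3$ matrix inequalities
bound the physical binding energy. For bounds up to 30~MeV we prove that they are also necessary.
No better bound follows from the range and the phase shifts, even if these are known exactly at all
energies.
\item[(iii)] Under the assumptions of (i), the central value of Ref.~\cite{Green} excludes a bound
$H$ for $R\le2.4$~fm, whether the state is molecular or compact. With physical reduced masses and
with $\pi$, $K$ and $\eta$ exchange beyond 1.5~fm, the $H$ is unbound for $B_0\le6$~MeV. This
becomes 12~MeV if the 27-plet scattering length lies between $-2$~fm and zero.
\end{itemize}

Section~\ref{sec:2} defines the class of interactions and gives the basic inequality.
Results (i) and (ii) are proved in Sec.~\ref{sec:3}. Section~\ref{sec:4} contains the application
to lattice QCD and a discussion of the remaining assumptions. All numbers derived here are
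evaluations of closed expressions.

\section{The baryon-baryon interaction at finite range}
\label{sec:2}

We consider the $^1S_0$ wave with $I=0$ and $S=-2$. The channels $\La\La$, $\Xi N$, $\Si\Si$ are
labeled $i=\La,\Xi,\Si$. With the masses $m_N=939.6$, $m_\La=1115.6$, $m_\Si=1192.5$ and
$m_\Xi=1318.1$~MeV of Ref.~\cite{HM}, the thresholds relative to $\La\La$ are
\begin{equation}
\Delta={\rm diag}(0,\Delta_\Xi,\Delta_\Si)={\rm diag}(0,\,26.5,\,153.8)~{\rm MeV}.
\end{equation}
The flavor eigenvectors, in the phase convention of that reference, are
\begin{equation}
\bff_1=\frac{(1,\,2,\,-\sqrt3)}{\sqrt8},\qquad
\bff_8=\frac{(1,\,1,\,\sqrt3)}{\sqrt5},\qquad
\bff_{27}=\frac{(3\sqrt3,\,-2\sqrt3,\,-1)}{\sqrt{40}} .
\label{flavor}
\end{equation}
For $F=1,8,27$ we write $\Pi_F=\bff_F\bff_F^T$ and $v_F=\bff_F\cdot v$. The singlet average of the
thresholds is
\begin{equation}
\bar\Delta=\bff_1^T\Delta\,\bff_1=\tfrac12\Delta_\Xi+\tfrac38\Delta_\Si=70.9~{\rm MeV}.
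\end{equation}
The radial Hamiltonian acts on three-component functions $u(r)$ with $u(0)=0$,
\begin{equation}
\cH=\sum_F h_F\,\Pi_F+\Delta,\qquad h_F=-\frac1m\frac{d^2}{dr^2}+V_F .
\label{ham}
\end{equation}
We take the average octet mass $m=1151$~MeV, so that $1/m=33.83$~MeV\,fm$^2$. Unequal reduced masses
are restored in Sec.~\ref{sec:4}.

We say that $V_F$ has range $R$ if it is a real symmetric form which involves only the wave function
on $0<r<R$ and has relative bound zero with respect to the kinetic energy there. This admits bounded
nonlocal kernels of any strength as well as Yukawa singularities. The continuum of $\cH$ starts at
zero. The $H$ is therefore bound exactly when $\cH$ has a negative expectation value.

For functions on $(0,R)$ with $\varphi(0)=0$ define
\begin{equation}
Q_F^\ep[\varphi]=\int_0^R|\varphi'|^2dr+m\langle\varphi,(V_F-\ep)\varphi\rangle .
\end{equation}
Let $E_F$ be the lowest eigenvalue of $h_F$ with a hard wall at $R$. For $\ep<E_F$, the minimum of
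$Q_F^\ep$ at fixed $\varphi(R)=1$ is attained by the regular solution $\varphi_F^\ep$ of energy $\ep$.
It equals the logarithmic derivative of that solution just outside $R$, which is the $P$-matrix
\cite{JaffeLow}:
\begin{equation}
P_F(\ep)=\min_{\varphi(R)=1}Q_F^\ep[\varphi]=k\cot\big(kR+\delta_F(k)\big),\qquad
\frac{dP_F}{d\ep}=-m\int_0^R(\varphi_F^\ep)^2dr .
\label{Pmat}
\end{equation}
Here $k^2=m\ep$, and $\delta_F$ is the phase shift in the SU(3) limit, continued analytically for
$\ep<0$.

Now fix $B\ge0$ and three arbitrary energies $\ep_F$. Adding and subtracting $\sum_F\ep_F\Pi_F$ in
the interior gives the identity
\begin{equation}
m\langle u,(\cH+B)u\rangle=\sum_FQ_F^{\ep_F}[u_F]
+m\int_0^Ru^\dagger\Big(\Delta+B+\sum_F\ep_F\Pi_F\Big)u\,dr
+\sum_i\int_R^\infty\big(|u_i'|^2+\kappa_i^2|u_i|^2\big)dr ,
\label{master}
\end{equation}
where $\kappa_i=\sqrt{m(\Delta_i+B)}$. Each integral in the last sum equals
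$\kappa_i|u_i(R)|^2+\int_R^\infty|u_i'+\kappa_iu_i|^2dr$. That sum is thus at least
$u(R)^\dagger Ku(R)$, with $K={\rm diag}(\kappa_i)$. Equality holds for tails
$e^{-\kappa_i(r-R)}$. If $\kappa_\La=0$, it is approached with a slowly decaying exponential.

Suppose that $Q_F^{\ep_F}[\varphi]\ge P_F|\varphi(R)|^2$ for all $\varphi$, with some numbers $P_F$.
Then Eq.~(\ref{master}) shows that $\cH\ge-B$ whenever
\begin{align}
\Delta+B+\sum_F\ep_F\Pi_F&\ \ge\ 0, \label{I}\\
K+\sum_FP_F\Pi_F&\ \ge\ 0 \label{II}
\end{align}
hold as matrix inequalities. The first condition lets one multiplet be probed at a lower energy if
another is probed at a higher one. The second matches the interior to the three different tails.

\section{Threshold dependence of the binding energy}
\label{sec:3}

We begin with the case in which only one number is known in the SU(3) limit. We assume:
\begin{itemize}
\item[(a)] the lowest eigenvalue of $h_1$ is $-B_0<0$;
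\item[(b)] the 27-plet has no bound state, $h_{27}\ge0$;
\item[(c)] the octet force is repulsive or zero, $V_8\ge0$.
\end{itemize}
Assumption (b) says that two neutrons are unbound in the SU(3) limit, as recent lattice calculations
find at a heavy symmetric point \cite{Bulava,Baeza}. Assumption (c) reflects the Pauli repulsion of
quarks in this channel \cite{Oka}, which is also seen in lattice potentials \cite{Inoue10}.

With $\kappa_i$ taken at $B=0$, introduce the constants
\begin{equation}
\ell=\frac1{8\kappa_\Xi}+\frac3{2\kappa_\Si}=0.845~{\rm fm},\qquad
B_*=\Big(\frac1{8\Delta_\Xi}+\frac3{2\Delta_\Si}\Big)^{-1}=69.1~{\rm MeV}.
\end{equation}
For $0<B_0<1/(m\ell^2)=47.4$~MeV define
\begin{equation}
R_c(B_0)=\frac1p\arctan\Big[\frac{8p}5\Big(\frac1\gamma-\ell\Big)\Big],\qquad
\gamma^2=mB_0,\qquad p^2=\frac58\,\frac{mB_0}{1-B_0/B_*} .
\label{Rc}
\end{equation}
Thus $R_c$ solves $\tan(pR)/p=\frac85(1/\gamma-\ell)$ with $pR<\pi/2$. The left side increases with
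$p$ and $R$, and the right side decreases with $B_0$. Hence $R_c$ falls strictly from infinity to
zero. We call its inverse $B_c(R)$.

\begin{theorem}\label{th1}
Consider the interactions of range $R$ that satisfy (a)--(c).
\begin{enumerate}
\item If $B_0\le B_c(R)$, none of them binds the $H$.
\item If $B_0\ge\bar\Delta$, all of them bind it, by at least $B_0-\bar\Delta$.
\item If $B_c(R)<B_0<\bar\Delta$, some bind it and some do not. The binding examples can be chosen
local and bounded.
\end{enumerate}
\end{theorem}

{\it Proof of 1.} Put $B=0$ and $\lambda=p\cot pR$. Since $R\le R_c$, we have $pR<\pi/2$ and
$\lambda>0$. We use
\begin{equation}
(\ep_1,\ep_8,\ep_{27})=(-B_0,\ p^2/m,\ 0),\qquad (P_1,P_8,P_{27})=(-\gamma,\ \lambda,\ 0).
\label{choice}
\end{equation}
These $P_F$ are valid lower bounds. For the singlet, continue $\varphi$ by
$\varphi(R)e^{-\gamma(r-R)}$. Then $h_1+B_0\ge0$ reads
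$Q_1^{-B_0}[\varphi]+\gamma|\varphi(R)|^2\ge0$. For the 27-plet, do the same with a decay constant
that tends to zero. For the octet, drop $V_8$ and apply Eq.~(\ref{Pmat}) to free motion.

From Eq.~(\ref{flavor}), every vector obeys
\begin{equation}
v_1=\sqrt{\tfrac58}\,v_8+\sqrt{\tfrac18}\,v_\Xi-\sqrt{\tfrac32}\,v_\Si .
\end{equation}
For positive $x,y,z$, the Cauchy--Schwarz inequality then gives
\begin{equation}
|v_1|^2\le S(x,y,z)\,\big(x|v_8|^2+y|v_\Xi|^2+z|v_\Si|^2\big),\qquad
S=\frac5{8x}+\frac1{8y}+\frac3{2z}.
\label{CS}
\end{equation}
Condition (\ref{I}) follows because $B_0\,S(p^2/m,\Delta_\Xi,\Delta_\Si)=1$ by the definition of $p$.
Condition (\ref{II}) follows from $\gamma\,S(\lambda,\kappa_\Xi,\kappa_\Si)\le1$, which is the
statement $R\le R_c$. Note that of assumption (a) we have used only $h_1\ge-B_0$.

{\it Proof of 2.} Let $\varphi$ be the normalized ground state of $h_1$. The state $\bff_1\varphi$
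has energy $\bar\Delta-B_0$. It is not an eigenstate of $\cH$, since $\bff_1$ is not an eigenvector
of $\Delta$. The ground state therefore lies strictly lower.

{\it Proof of 3.} We first construct a binding interaction. It suffices to do so for $B_0$ slightly
above $B_c(R)$. Subtracting a constant from $V_1$ on $(0,R)$ then produces any larger $B_0$ and can
only lower $\cH$. So we may assume $B_0<1/(m\ell^2)$, $pR<\pi/2$ and
$\gamma\,S(\lambda,\kappa_\Xi,\kappa_\Si)>1$.

Equality in Eq.~(\ref{CS}) holds for the vector $v(x,y,z)$ defined by $v_8=\sqrt{5/8}/x$,
$v_\Xi=\sqrt{1/8}/y$ and $v_\Si=-\sqrt{3/2}/z$. Its other flavor components are
\begin{equation}
v_1=S(x,y,z),\qquad v_{27}=\sqrt{\tfrac3{320}}\,\Big(\frac{15}x-\frac5y+\frac{20}z\Big).
\end{equation}
Let $c=v(\lambda,\kappa_\Xi,\kappa_\Si)$. Let $w$ be the positive multiple of
$v(p^2/m,\Delta_\Xi,\Delta_\Si)$ with $w_8=c_8$. With the choice (\ref{choice}), $w$ is a null vector
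of the matrix in (\ref{I}), while $c$ gives a negative expectation value of the matrix in (\ref{II}).
All flavor components of both vectors are positive. For $c_{27}$ this follows from
$4\kappa_\Xi>\kappa_\Si$. For $w_{27}$ it requires $p^2/m<255$~MeV, and here $p^2/m<95$~MeV.

Put $j(r)=\sin pr/\sin pR$, $\gamma_1=\gamma$ and $\gamma_{27}=0$. For $F=1,27$ choose a smooth
function $\phi_F$ that is positive for $r>0$, proportional to $r$ near the origin, and equal to
$c_Fe^{-\gamma_F(r-R)}$ for $r\ge R$. By confining the interpolation to thin layers at the two ends,
we can make $\phi_F$ as close as we wish to $w_Fj$ in $L^2(0,R)$. Define
\begin{equation}
V_F=\frac1m\Big(\frac{\phi_F''}{\phi_F}-\gamma_F^2\Big)\quad(F=1,27),\qquad V_8=0 .
\end{equation}
These potentials are local, bounded and of range $R$. They satisfy (a) and (b), because $\phi_1$ is
normalizable and
\begin{equation}
\langle\varphi,(mh_F+\gamma_F^2)\varphi\rangle=\int_0^\infty\phi_F^2\,\big|(\varphi/\phi_F)'\big|^2dr\ge0 .
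\end{equation}

Take $u=\bff_1\phi_1+\bff_8\,c_8j+\bff_{27}\phi_{27}$ for $r<R$. Then $u(R)=c$, and we attach the
optimal tails. Each component solves its interior equation, so the first term of Eq.~(\ref{master})
is $-\gamma c_1^2+\lambda c_8^2$. The second term tends to zero as $u\to wj$ in $L^2(0,R)$. The total
approaches $c^T(K-\gamma\Pi_1+\lambda\Pi_8)c<0$, and the $H$ is bound.

For an interaction that does not bind, take a smooth real function $e\ne0$ with compact support in
$(0,R)$. Set $\chi=-e''/m+B_0e$ and $V_1=-|\chi\rangle\langle\chi|/\langle\chi,e\rangle$. Then
$h_1e=-B_0e$. The Cauchy--Schwarz inequality for the scalar product
$\int_0^R(\bar\varphi'\psi'/m+B_0\bar\varphi\psi)\,dr$ gives $Q_1^{-B_0}\ge0$, so (a) holds.
Let $V_8$ and $V_{27}$ equal a constant $v_0>0$ on $(0,R)$. We may then use $\ep=(-B_0,v_0,v_0)$ and
$P_F=0$, which makes (\ref{II}) trivial. The singlet diagonal element in (\ref{I}) is
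$\bar\Delta-B_0>0$, so (\ref{I}) holds for large $v_0$. \hfill$\square$

\medskip
The same estimates limit the binding of a state that survives. As an example take $B_0=60$~MeV and
$R=1$~fm. Use Eq.~(\ref{choice}) with $B=18$~MeV and with $p$ now fixed by $p^2/m=37.3$~MeV. Each
matrix in (\ref{I}) and (\ref{II}) is a positive definite matrix minus a term of rank one. Their
determinants, about $8\times10^2$~MeV$^3$ and $0.04$~fm$^{-3}$, are positive, so both conditions
hold. At least 42~MeV of binding is therefore lost for every interaction in this class. No
interaction loses more than $\bar\Delta$. The shift found in Ref.~\cite{HM} lies between these
values.

We now ask what can be gained from complete knowledge of the scattering in the SU(3) limit, and drop
(a)--(c). Call an interaction {\it regular} if $P_F(\ep)\to-\infty$ as $\ep\uparrow E_F$ for each $F$.
This excludes only a lowest interior level that is fully decoupled from the outside, and it always
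holds for local potentials. For regular interactions the phase shifts determine $P_F$ by
Eq.~(\ref{Pmat}), and $E_F$ is its lowest pole. Call a triple $\ep$ {\it admissible} if it satisfies
(\ref{I}) and $\ep_F<E_F$. If all $E_F$ are positive, for instance, $\ep=0$ is admissible.

\begin{theorem}\label{th2}
Let the phase shifts of a regular interaction of range $R$ be given. Let $0\le B\le30$~MeV, and
suppose that admissible triples exist. Then the following statements are equivalent.
\begin{enumerate}
\item Condition (\ref{II}) holds with $P_F=P_F(\ep_F)$ for some admissible triple.
\item $\cH\ge-B$ for every regular interaction of range $R$ with these phase shifts.
\end{enumerate}
The first statement implies the second for every $B\ge0$.
\end{theorem}

{\it Proof.} That 1 implies 2 was shown in Sec.~\ref{sec:2}. Assume that 1 fails. Let $\sigma(\ep)$
be the lowest eigenvalue of $K+\sum_FP_F(\ep_F)\Pi_F$. In the flavor basis the off-diagonal elements
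of this matrix are
\begin{equation}
K_{1,8}=\frac{\kappa_\La+2\kappa_\Xi-3\kappa_\Si}{\sqrt{40}},\quad
K_{1,27}=\sqrt{\tfrac3{320}}\,(3\kappa_\La-4\kappa_\Xi+\kappa_\Si),\quad
K_{8,27}=\sqrt{\tfrac3{200}}\,(3\kappa_\La-2\kappa_\Xi-\kappa_\Si).
\end{equation}
The first and third are negative because $\kappa_\La<\kappa_\Xi<\kappa_\Si$. The second increases
with $B$ for $B<9\Delta_\Xi/7=34$~MeV and is still negative at $B=30$~MeV. By the Perron--Frobenius
theorem, $\sigma$ is a simple eigenvalue. It is therefore differentiable in $\ep$.

Condition (\ref{I}) bounds each $\ep_F$ from below. Moreover
$\sigma\le K_{F,F}+P_F(\ep_F)\to-\infty$ as $\ep_F\uparrow E_F$. Hence $\sigma$ attains its maximum
over the admissible triples at some $\ep^*$, and $\sigma(\ep^*)<0$ by assumption. Let $c$ be the
corresponding real unit eigenvector, and put
\begin{equation}
\psi_F=c_F\,\varphi_F^{\ep_F^*},\qquad n_F=\int_0^R\psi_F^2\,dr .
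\end{equation}
Equation~(\ref{Pmat}) gives $\partial\sigma/\partial\ep_F=-mn_F$ at $\ep^*$. The set defined by
(\ref{I}) is convex, and the constraints $\ep_F<E_F$ are open. It follows that $\ep^*$ minimizes
$\sum_Fn_F\ep_F$ over all solutions of (\ref{I}).

This is a semidefinite program, and it is strictly feasible, as one sees by taking all $\ep_F$ large.
For such a program the dual optimum is attained and there is no duality gap \cite{VB}. Here this
means that a real symmetric matrix $G\ge0$ exists with
\begin{equation}
\bff_F^TG\,\bff_F=n_F,\qquad {\rm tr}\Big[G\Big(\Delta+B+\sum_F\ep_F^*\Pi_F\Big)\Big]=0 .
\label{dual}
\end{equation}
Choose a real three-component function $g$ on $(0,R)$ with $\int_0^Rg\,g^Tdr=G$. Its flavor
component $g_F$ has the same norm as $\psi_F$. The reflection $U_F=1-2|e_F\rangle\langle e_F|$, with
$e_F$ the unit vector along $\psi_F-g_F$, maps $\psi_F$ to $g_F$. If $\psi_F=g_F$ we take $U_F=1$.
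Now replace $e_F$ by a nearby smooth real unit vector with compact support in $(0,R)$. Then
$U_F\psi_F$ is as close as we wish to $g_F$ in $L^2(0,R)$.

The operators $U_Fh_FU_F$ are phase-equivalent to $h_F$, as in the construction of
Ref.~\cite{Coester}. Indeed, they differ from $h_F$ by interior terms of finite rank, so the range is
still $R$. The transformed form evaluated on $U_F\varphi$ equals $Q_F^\ep[\varphi]$, and
$(U_F\varphi)(R)=\varphi(R)$. Thus $P_F$ and $E_F$ are unchanged.

For the transformed interaction take $u=\sum_F\bff_F\,U_F\psi_F$ inside, with the optimal tails
outside. The first and third terms of Eq.~(\ref{master}) add up to $\sigma(\ep^*)$. The second tends
to zero as $u\to g$, by Eq.~(\ref{dual}). So $\cH+B$ has a negative expectation value, and 2 fails.
\hfill$\square$

\medskip
The worst case among infinitely many off-shell continuations is thus found by varying three
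energies. The argument is related to the S-procedure of control theory.

\section{Application to lattice QCD results}
\label{sec:4}

The calculation of Ref.~\cite{Green} is the natural starting point. It has $M_\pi=M_K\approx420$~MeV
and the physical sum of the quark masses, so only SU(3) breaking separates it from the real world.
The heavier points of Refs.~\cite{HAL,Detmold} would need a further extrapolation.

Table~\ref{tab:1} lists the critical range. The central value $B_0=4.56$~MeV gives $R_c=2.45$~fm,
and a value two standard deviations higher gives $1.78$~fm. For comparison, the singlet effective
range in the same calculation is 0.98~fm. For $B_0=35$~MeV, the SU(3)-limit input taken from
Ref.~\cite{HAL} in Ref.~\cite{HM}, one finds only $R_c=0.22$~fm. At that binding energy the threshold
splitting alone does not guarantee an unbound $H$, and the outcome depends on further properties of
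the force.

\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$B_0$ [MeV] & 4.56 & 5.86 & 7.16 & 9 & 14 & 35\\
\hline
$1/\gamma$ [fm] & 2.724 & 2.403 & 2.174 & 1.939 & 1.554 & 0.983\\
$p$ [fm$^{-1}$] & 0.300 & 0.344 & 0.384 & 0.437 & 0.570 & 1.145\\
$R_c$ [fm] & 2.45 & 2.06 & 1.78 & 1.49 & 1.01 & 0.22\\
$\tilde R_c$ [fm] & 2.12 & 1.79 & 1.54 & 1.29 & 0.86 & 0.17\\
\hline
\end{tabular}
\caption{Range below which the $H$ is unbound. $R_c$ is the optimal value (\ref{Rc}) for equal
reduced masses. $\tilde R_c$ is the sufficient value (\ref{Rct}) for physical reduced masses. The
first three columns are the result of Ref.~\cite{Green} and its values one and two standard
deviations higher.}
\label{tab:1}
\end{table}

We next relax the idealizations in Eq.~(\ref{ham}). The extended criteria are sufficient conditions,
and we do not claim that they are optimal.

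{\it Compact states.} Enlarge the singlet interior space by finitely many six-quark levels, coupled
with any strength to the two-baryon wave at $r<R$. They are included in $h_1$ and $Q_1^\ep$, and
$B_0$ refers to the coupled system. Suppose that SU(3) breaking raises them by $d$ relative to the
$\La\La$ threshold. Their amplitudes $z$ then add the term $m(d+B+\ep_1)|z|^2$ to
Eq.~(\ref{master}). Part 1 of Theorem~\ref{th1} therefore holds whenever $d\ge B_0$.

At a fixed sum of quark masses, neither the mass of a singlet nor the average octet mass changes at
first order. The $\La\La$ threshold falls by $2(m-m_\La)=\bar\Delta$. To this order
$d=\bar\Delta$, far above the lattice value of $B_0$. For $d=\bar\Delta$ the extra term is
nonnegative for every solution of (\ref{I}). Compact and molecular singlet states then obey the same
upper bounds, which addresses the question left open in Ref.~\cite{HM}.

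{\it Physical reduced masses.} In Eq.~(\ref{master}) the kinetic density becomes $u'^\dagger Nu'$,
with
\begin{equation}
N={\rm diag}\Big(\frac m{2\mu_i}\Big)\ \ge\ {\rm diag}(1.0317,\,1.0491,\,0.9651)\ \ge\ 1-0.15\,\Pi_8 .
\label{N}
\end{equation}
For the last step, apply the Cauchy--Schwarz inequality to $\sqrt3\,v_\Si=\sqrt5\,v_8-v_\La-v_\Xi$ and
note that $0.0349\,(5/0.15+1/0.0317+1/0.0491)<3$. Inside $R$, the mass differences therefore cost at
most 15\% of the octet kinetic energy. With $\tilde p=p/\sqrt{0.85}$, the octet bound becomes
$P_8=0.85\,\tilde p\cot\tilde pR$.

Outside we keep $N$ exactly. This replaces $\kappa_i$ by $\sqrt{N_im\Delta_i}$ and $\ell$ by
$0.854$~fm. The proof of part 1 then excludes binding for
\begin{equation}
R\le\tilde R_c=\frac1{\tilde p}\arctan\Big[0.85\,\frac{8\tilde p}5\Big(\frac1\gamma-0.854~{\rm fm}\Big)\Big].
\label{Rct}
\end{equation}
If the baryon in the simulation is heavier than $m$, lowering its mass to $m$ raises the $h_F$. The
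hypotheses $h_1\ge-B_0$ and $h_{27}\ge0$ are then preserved.

{\it Meson-exchange tails.} Take $R=1.5$~fm and physical reduced masses. Let the force beyond $R$ be
the leading-order one-meson exchange of Ref.~\cite{HM}, with $f=1.26/(184.8~{\rm MeV})$ and
$F/(F+D)=0.4$. In terms of $Y_P=f^2M_P^2e^{-M_Pr}/(4\pi r)$, it reads
\begin{equation}
V^{\rm tail}=\begin{pmatrix}
-0.48\,Y_\eta&0.72\,Y_K&0.48\sqrt3\,Y_\pi\\
0.72\,Y_K&-0.6\,Y_\pi+0.36\,Y_\eta&0.4\sqrt3\,Y_K\\
0.48\sqrt3\,Y_\pi&0.4\sqrt3\,Y_K&1.28\,Y_\pi-0.48\,Y_\eta
\end{pmatrix}.
\end{equation}
In the SU(3) limit, with common meson mass $M_0=420$~MeV, this reduces to
$Y_0\,(-0.48\,\Pi_1+1.68\,\Pi_8-1.12\,\Pi_{27})$. We impose (a) and (b) on the full symmetric
potentials, and (c) on the interior part.

The singlet and 27-plet tails are attractive. The continuations used in the proof of part 1
therefore give
\begin{equation}
P_1=-\gamma,\qquad P_{27}=0.041~{\rm fm}^{-1}<1.12\,m\int_R^\infty Y_0\,dr .
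\end{equation}
Here and below we use $1/(1+x)<e^xE_1(x)<\ln(1+1/x)$ for the exponential integral \cite{AS}.

At the physical point we take $M_{\pi,K,\eta}=138,\,496,\,548$~MeV. The values $Y_P(R)$ are then below
$3.25$, $2.76$ and $2.27$~MeV. The integrals $\int_R^\infty Y_P\,dr$ are below $3.27$, $0.98$ and
$0.74$~MeV\,fm. We estimate the off-diagonal terms by $2|v_iv_j|\le t|v_i|^2+|v_j|^2/t$, with
$t=1/4$, $1/10$, $1/2$ for $(i,j)=(\La,\Xi)$, $(\La,\Si)$, $(\Xi,\Si)$. For $r>R$ this gives
\begin{equation}
V^{\rm tail}\ge-{\rm diag}\big(\omega(r),\ 11~{\rm MeV},\ 28~{\rm MeV}\big),\qquad
\omega=0.48\,Y_\eta+0.18\,Y_K+0.084\,Y_\pi .
\end{equation}
The two constants are absorbed into $\Delta_\Xi$ and $\Delta_\Si$ in the exterior.

In the $\La\La$ channel we have $I_0=\int_R^\infty\omega\,dr<0.81$~MeV\,fm. Since
$-\omega'\ge M_\pi\omega$, we also have
$\theta=m_\La\int_R^\infty(r-R)\,\omega\,dr\le m_\La I_0/M_\pi<0.034$. Now use
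\begin{equation}
|u_\La(r)|^2\le\frac{|u_\La(R)|^2}{1-\theta}+\frac{r-R}{\theta}\int_R^\infty|u_\La'|^2dr' .
\end{equation}
After multiplication by $\omega$ and integration, the second term is exactly compensated by the
kinetic energy. The first contributes $-mI_0/(1-\theta)$ to the boundary matrix. Altogether, $K$ in
(\ref{II}) may be replaced by
\begin{equation}
K^{\rm tail}={\rm diag}(-0.025,\ 0.69,\ 1.89)~{\rm fm}^{-1}.
\end{equation}
Condition (\ref{I}) is unchanged.

For $B_0=6$~MeV we can take $(P_1,P_8,P_{27})=(-0.422,\,0.50,\,0.041)$~fm$^{-1}$. In the particle
basis, the principal minors of the matrix in (\ref{II}), starting from the $\Si\Si$ corner, are
$2.03$, $1.07$ and $0.008$ in powers of fm$^{-1}$. All are positive. The $H$ is therefore unbound for
every $B_0\le6$~MeV and every symmetric interior force obeying (a)--(c).

So far the 27-plet was allowed to be on the verge of binding. Suppose instead that its scattering
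length, defined by $k\cot\delta\to-1/a_{27}$, satisfies $-2~{\rm fm}\le a_{27}\le0$. The zero-energy
solution $\varphi\simeq r-a_{27}$ has no node for $r\ge R$, because $h_{27}\ge0$. It is concave there,
because the tail is attractive. Hence $\varphi'(R)\ge1$ and $\varphi(R)\le R-a_{27}$, so that
$P_{27}(0)\ge1/(3.5~{\rm fm})$.

For $B_0=12$~MeV we can now take $(P_1,P_8,P_{27})=(-0.596,\,0.42,\,0.285)$~fm$^{-1}$. The minors are
$1.93$, $0.90$ and $0.016$. Binding is then excluded for all $B_0\le12$~MeV, more than five standard
deviations above the result of Ref.~\cite{Green}. The condition on $a_{27}$ is an assumption at
$M_\pi=420$~MeV. It is supported by the dineutron scattering lengths of Ref.~\cite{Baeza}, which are
$-0.69(13)$~fm at $M_\pi\approx710$~MeV and $-0.79(23)$~fm at $280$~MeV. Only the first of these
points is SU(3) symmetric.

{\it SU(3) breaking in the short-range force.} At a fixed sum of quark masses, the first-order change
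$W$ of the interior interaction is a flavor octet. Its blocks $W_{1,1}$ and $W_{1,27}$ vanish by the
Wigner--Eckart theorem. Suppose that $A=V_8+W_{8,8}$ is positive, and that $A^{-1/2}W_{8,1}$ and
$A^{-1/2}W_{8,27}$ are bounded. Completing the square in $u_8$, and using
$\|x+y\|^2\le2\|x\|^2+2\|y\|^2$, gives
\begin{equation}
\sum_FV_F\Pi_F+W\ \ge\ \big(V_1-2W_{1,8}A^{-1}W_{8,1}\big)\Pi_1
+\big(V_{27}+W_{27,27}-2W_{27,8}A^{-1}W_{8,27}\big)\Pi_{27}.
\end{equation}
The right side is again an SU(3) symmetric interaction of range $R$. If its 27-plet part does not
bind, part 1 of Theorem~\ref{th1} applies with $B_0$ raised by at most $2\|A^{-1/2}W_{8,1}\|^2$.
This correction is of second order in $W$. First-order breaking thus enters the criterion only
through the requirements on the octet and the 27-plet.

The size of $W$ is not determined by data in the SU(3) limit, and it is the main assumption left in
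the application. Our statements concern nonrelativistic two-baryon Hamiltonians and are not a proof
within QCD. They also do not decide whether the $H$ reappears as a resonance or as a virtual state
near the $\Xi N$ threshold. The octet and 27-plet phase shifts on the ensembles of Ref.~\cite{Green}
would replace (b) and (c) by measured input. Theorem~\ref{th2} would then give the strongest bound on
the threshold effect that those phase shifts allow.

\end{document}
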